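\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Optimal grid drawings with few bends]{Nested triangles, pinwheels, and optimal grid drawings with few bends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been known since the 1980s that $n/3$ nested triangles need a grid of side about $2n/3$, whether or not edges may bend. The general constructions which attain the matching area $4n^2/9$ use a linear number of bends. We show that every $n$-vertex plane graph of maximum degree $o(n)$ can be drawn on a square grid of side $(2/3+o(1))n$ with $o(n)$ bends in total. The same holds for all plane graphs if a few vertices of very large degree may be drawn as paths. The constant $2/3$ is optimal in both statements.
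\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textit{plane graph} is a finite simple graph embedded in the plane. A \textbf{grid drawing} of a plane graph is its image under an orientation-preserving homeomorphism of the plane which sends the vertices into $\Z^2$ and the edges to polygonal lines with corners in $\Z^2$. These corners are called \textbf{bends}, and a drawing without bends is a \textit{straight-line} drawing. The \textit{width}, \textit{height} and \textit{area} of a drawing are those of its axis-parallel bounding box. Its \textbf{side} is the larger of its width and its height.

De Fraysseix, Pach, and Pollack \cite{FPP} and Schnyder \cite{Sch} proved that every plane graph with $n$ vertices has a straight-line drawing of side $O(n)$. Finding the best constants in this result, with or without bends, is one of the oldest problems in graph drawing; see the survey \cite{DF}.

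This article concerns the number of bends needed to reach the smallest possible grid. We first show that a small annular part of a graph can be wrapped around a large drawing, with straight edges, at a cost of one lattice step per vertex. The steps are taken along three rays, in proportions that we cannot choose. We then spend a few bends on turning consecutive annuli relative to one another, so that the three rays grow at the same rate. Together with a separator argument, this gives drawings of asymptotically optimal side in which almost every edge is straight (Theorems~\ref{thm:main} and~\ref{thm:all}).

\subsection{Nested triangles}\label{subsec:nested}

The standard lower bound comes from \cite{DLT,FPP}. We state it in the generality that we need. An \textit{expansion} of a plane graph $G$ is a plane graph from which $G$, with its embedding, is obtained by contracting edges.

\begin{proposition}\label{prop:lower}
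If $G$ contains $k$ disjoint nested cycles, then every grid drawing of $G$, or of an expansion of $G$, has width and height at least $2k-1$.
\end{proposition}

Indeed, such a drawing contains $k$ disjoint nested lattice polygons, and each extends at least one unit beyond the previous one in all four coordinate directions. Taking $k=\lfloor n/3\rfloor$ nested triangles gives side $2n/3-O(1)$ and area $4n^2/9-O(n)$. The example has bounded degree, and it can be completed to a triangulation of bounded degree.

\subsection{Area, side, and bends}\label{subsec:history}

For straight-line drawings, Schnyder \cite{Sch} obtained side $n-2$. Chrobak and Nakano \cite{CN} reached the optimal width, about $2n/3$, with a height about four times as large. Brandenburg \cite{Br} obtained area about $8n^2/9$, on a $4n/3\times 2n/3$ grid. It has been conjectured that a square of side about $2n/3$ always suffices; see for example \cite{MNN}.

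When bends are allowed, Bonichon, Le Sa\"ec, and Mosbah \cite{BLM} attain the optimal area $4(n-1)^2/9$ with at most $n-2$ bends, on a rectangle whose shape depends on the graph. Zhang \cite{Zh} gave a related construction with about $2n/3$ bends. See \cite{DM} for a comparison of the known trade-offs. As far as we know, no general construction has reached area $(4/9+o(1))n^2$ with a sublinear number of bends, even for graphs of bounded degree.

\subsection{Filling a sector between two rays}\label{subsec:sector}

Let
\[
e_1=(1,0),\qquad e_2=(0,1),\qquad e_3=(-1,-1),
\]
with indices taken modulo $3$. We call $\{te_i:t>0\}$ \textbf{ray $i$}, and we call $t$ the \textit{radius} of the point $te_i$. Each pair $(e_i,e_{i+1})$ is a positively oriented basis of $\Z^2$. The triangle $T_N=\conv(Ne_1,Ne_2,Ne_3)$ has side $2N$, and $T_1,T_2,\dots$ give the familiar drawing of nested triangles, in which each vertex uses one step along one ray.

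Our basic tool says that a vertex lying between two rays also costs only one step. A \textit{triangulated disk} is a plane graph whose outer face is bounded by a cycle and whose inner faces are triangles.

\begin{definition}
A \textbf{band} $(S,P,Q)$ is a triangulated disk $S$ with counterclockwise outer cycle $p_0,\dots,p_k,q_l,\dots,q_0$, where $k,l\ge1$ and the paths $P=p_0\cdots p_k$ and $Q=q_0\cdots q_l$ are induced.
\end{definition}

\begin{theorem}\label{thm:sector}
Let $(S,P,Q)$ be a band with $m$ interior vertices. There are integers $\omega(e)\ge0$, indexed by the edges of $P$ and $Q$ and summing to $m$, with the following property. Place $P$ at increasing integer points of the positive $x$-axis, from $X$ to $X'$, and place $Q$ at increasing integer points of the positive $y$-axis, from $Y$ to $Y'$. Suppose that each edge $e$ of $P$ and $Q$ is longer than $\omega(e)$, and that
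\begin{equation}\label{eq:ratio}
X'<Y<Y'<2X\qquad\text{or}\qquad Y'<X<X'<2Y.
\end{equation}
Then the placement extends to a straight-line grid drawing of $S$.
\end{theorem}

We prove Theorem~\ref{thm:sector} in Section~\ref{subsec:band}.

\subsection{The optimal square with few bends}\label{subsec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $\eta>0$ such that every plane graph with $n\ge1/\eta$ vertices and maximum degree at most $\eta n$ has a grid drawing with side at most $(2/3+\eps)n$ and with at most $\eps n$ bends in total.
\end{theorem}

By Proposition~\ref{prop:lower}, these drawings are asymptotically optimal in width, in height and in area at the same time. Thus, for graphs of sublinear degree, the optimal area does not require linearly many bends, and it is attained on a single grid which does not depend on the graph.

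\subsection{Vertices of large degree}\label{subsec:large}

A plane graph has at most $6/\eta$ vertices of degree greater than $\eta n$. If these may be drawn as paths, no hypothesis on the degrees is needed.

\begin{theorem}\label{thm:all}
For every $\eps>0$ there is a $K$ such that every plane graph with $n\ge K$ vertices has an expansion, with at most $K$ additional vertices, which has a grid drawing with side at most $(2/3+\eps)n$ and with at most $\eps n$ bends.
\end{theorem}

Regarding the bends as vertices, we see that every plane graph arises from a straight-line drawing of side $(2/3+o(1))n$ by contracting $o(n)$ edges. Proposition~\ref{prop:lower} shows that $2/3$ cannot be lowered here either.

\begin{remark}
Our results have two limitations. We do not remove the last $o(n)$ bends, so we do not improve the bounds of \cite{Sch,Br} for drawings with no bends at all. Also, we do not know whether the degree hypothesis in Theorem~\ref{thm:main} can be dropped without expanding any vertex.
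\end{remark}

\subsection{Relation to other methods and works}

\subsubsection*{Canonical orderings}
The induction in Lemma~\ref{lem:tent} is the canonical ordering and shift technique of \cite{FPP}, carried out in the right triangle used by Schnyder \cite{Sch} and by Chrobak and Kant \cite{CK}. We arrange it so that the base edges can be lengthened at will. This lets two sectors share a ray.

\subsubsection*{Separators}
We use the edge separator theorem of Diks, Djidjev, S\'ykora, and Vr\v{t}o \cite{DDSV}. It is the only place where the degree hypothesis enters. Removing a separator leaves small components, but these may still be nested inside one another, and the nesting is what determines the size of the grid.

\subsubsection*{Curves around spanning trees}
To separate two groups of components with few crossings, we follow the contour of a spanning tree. Pach and Wenger \cite{PW} use this device to draw planar graphs on prescribed points.

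\subsection{Outline}

In Section~\ref{sec:sector} we prove Theorem~\ref{thm:sector}. In Section~\ref{sec:annulus} we introduce pinwheel drawings and show how to add one annulus to such a drawing. In Section~\ref{sec:multiple} we balance a chain of annuli, join two drawings, and obtain a drawing from any suitable dissection of the graph. In Section~\ref{sec:dissection} we construct the dissection and prove Theorems~\ref{thm:main} and~\ref{thm:all}. Throughout, $C$ denotes an absolute constant whose value may change, and all curves are piecewise linear.

\section{Triangulated disks and lattice sectors}\label{sec:sector}

We treat a disk with one boundary path in Section~\ref{subsec:tent}, and we cut a band into such disks in Section~\ref{subsec:band}. Given positions for the vertices of a triangulated disk, we call an inner face with counterclockwise vertices $u,v,w$ \textit{positive} if $\det(v-u,w-u)>0$.

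\subsection{From a triangulated disk to base lengths}\label{subsec:tent}

\begin{definition}
A \textbf{tent} $(H,P,\tau)$ is a triangulated disk $H$ with counterclockwise outer cycle $p_0,\dots,p_k,\tau$, where $k\ge1$ and $P=p_0\cdots p_k$ is an induced path. We call $P$ the \textit{base} and $\tau$ the \textit{apex}. The neighbors of $\tau$, in order, form a path from $p_0$ to $p_k$ called the \textit{contour}.
\end{definition}

In the next lemma we write points of the plane as $(a,b)$ and put the base on the diagonal.

\begin{lemma}\label{lem:tent}
Let $(H,P,\tau)$ be a tent with $m$ interior vertices. There are integers $\omega(e)\ge0$, indexed by the edges of $P$ and summing to $m$, with the following property. Put $p_j$ at $(x_j,x_j)$, where the $x_j$ are integers with $x_j-x_{j-1}>\omega(p_{j-1}p_j)$. Then the interior vertices can be put at lattice points of the triangle $x_0\le a\le b\le x_k$ so that all inner faces are positive, for every position of $\tau$ with $a(\tau)<x_0$ and $b(\tau)>x_k$.
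\end{lemma}

\begin{proof}
Direct the contour from $p_0$ to $p_k$, and write $(\Delta a,\Delta b)$ for the vector of a contour edge. We prove the following statement by induction on $m$. Given integers $d(e)\ge0$ on the contour edges, there is an $\omega$ of total $m+\sum_e d(e)$ such that every placement of the base as in the lemma extends to the interior vertices, within the given triangle, with all faces not containing $\tau$ positive and with
\begin{equation}\label{eq:demand}
\Delta a\ge d(e),\qquad \Delta b\ge d(e)+1\qquad\text{for every contour edge }e.
\end{equation}
This implies the lemma on taking $d=0$. Indeed, the determinant of the triangle formed by a contour edge and a point $z$ is
\begin{equation}\label{eq:det}
\Delta a\,\bigl(b(z)-b(u)\bigr)+\Delta b\,\bigl(a(u)-a(z)\bigr),
\end{equation}
where $u$ is either endpoint of the edge, and this is positive for $z=\tau$.

If all contour vertices lie on $P$, then the contour equals $P$, because $P$ is induced. In this case $m=0$ and we take $\omega=d$.

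Otherwise, write the contour as $c_0c_1\cdots$. Choose $s$ and $t\ge s+2$ such that $c_s,c_t\in P$ and no contour vertex between them is on $P$. Among the pairs $(s',t')$ with $s\le s'$ and $s'+2\le t'\le t$ for which either $(s',t')=(s,t)$ or $c_{s'}c_{t'}$ is an edge, take one minimizing $t'-s'$. Set $v=c_{s'+1}$. By planarity, all contour neighbors of $v$ are among $c_{s'},\dots,c_{t'}$. By minimality, they are just $c_{s'}$ and $c_{s'+2}$. Contracting $v\tau$ therefore gives a tent $H'$ with the same base. Its contour is obtained by replacing $c_{s'}vc_{s'+2}$ with the path $u_0u_1\cdots u_q$ of neighbors of $v$ other than $\tau$.

Let $d_1=d(u_0v)$ and $d_2=d(vu_q)$. We apply the induction hypothesis to $H'$, keeping the values of $d$ on the unchanged contour edges and choosing the others as follows. In both cases the total of $d$ increases by one.

\smallskip
\noindent\textit{Case $q=1$.} Give $u_0u_1$ the value $d_1+d_2+1$, and put
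\[
a(v)=a(u_0)+d_1,\qquad b(v)=b(u_1)-d_2-1.
\]
Then $v-u_0=(d_1,\beta)$ with $\beta\ge d_1+1$, and $u_1-v=(\alpha,d_2+1)$ with $\alpha\ge d_2+1$. So \eqref{eq:demand} holds. The new face has determinant $\alpha\beta-d_1(d_2+1)>0$.

\smallskip
\noindent\textit{Case $q\ge2$.} Give $u_0u_1$ the value $d_1+1$, give $u_{q-1}u_q$ the value $d_2$, and give the edges between them the value $0$. Put
\[
a(v)=a(u_1)-1,\qquad b(v)=b(u_{q-1}).
\]
Since $a$ and $b$ are non-decreasing along $u_0\cdots u_q$, the edges $u_0v$ and $vu_q$ satisfy \eqref{eq:demand}. Each edge $u_ju_{j+1}$ has an endpoint $u\in\{u_1,\dots,u_{q-1}\}$, and $a(v)<a(u)$ and $b(v)\ge b(u)$ for this endpoint. By \eqref{eq:det}, the new faces are positive.

\smallskip
Finally, $a(v)\ge x_0$ and $b(v)\le x_k$ by \eqref{eq:demand}. The value of $b-a$ at $v$ exceeds its value at $u_0$ in the first case and at $u_1$ in the second. Hence $v$ lies in the required triangle.
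\end{proof}

\subsection{Cutting a band into tents}\label{subsec:band}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Every path from $p_0$ to $p_k$ avoiding $Q$ forms a cycle together with $Q$, $p_0q_0$ and $p_kq_l$. Choose such a path $\gamma=u_0\cdots u_h$ for which this cycle encloses as few faces as possible.

Let $t_j$ be the third vertex of the enclosed face on the edge $u_{j-1}u_j$. We claim that $t_j\in Q$. If $t_j$ were on neither $Q$ nor $\gamma$, we could reroute $\gamma$ through it. If $t_j$ were on $\gamma$, one of the edges $u_{j-1}t_j$ and $u_jt_j$ would be a shortcut for $\gamma$ inside the cycle. Either change would enclose fewer faces.

Set $t_0=q_0$ and $t_{h+1}=q_l$. By planarity, $t_0,\dots,t_{h+1}$ appear in weakly increasing order along $Q$. The inner faces of $S$ now fall into three groups.
\begin{enumerate}
\item The faces between $P$ and $\gamma$. With a new apex $\tau$ joined to all of $\gamma$, they give a tent $H$ with base $P$ and contour $\gamma$.
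\item The triangles $u_{j-1}u_jt_j$.
\item For each $j$ with $t_j\ne t_{j+1}$, the faces of the disk $H_j$ bounded by $u_j$ and the subpath of $Q$ from $t_j$ to $t_{j+1}$. This disk is the mirror image of a tent with apex $u_j$.
\end{enumerate}
Each interior vertex of $S$ is interior to exactly one of these tents, and each edge of $P$ or $Q$ belongs to exactly one base. Lemma~\ref{lem:tent} therefore defines $\omega$, with total $m$.

We place $H$ by Lemma~\ref{lem:tent} in coordinates $(a,b)$, and we place each $H_j$ in coordinates $(a',b')$, where
\[
\begin{array}{lll}
(a,b)=(x,\;x+y), & (a',b')=(x+y,\;2x+y) & \text{in the first case of \eqref{eq:ratio}},\\[2pt]
(a,b)=(x+y,\;x+2y), & (a',b')=(y,\;x+y) & \text{in the second case}.
\end{array}
\]
These changes of coordinates preserve $\Z^2$. The map to $(a,b)$ preserves orientation and sends $(x,0)$ to $(x,x)$. The map to $(a',b')$ reverses orientation and sends $(0,y)$ to $(y,y)$. In particular, the faces in the first group are positive.

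In both cases, \eqref{eq:ratio} gives $a<X$ and $b>X'$ at every vertex of $Q$. So each $t_j$ is an allowed position for $\tau$, and the faces in the second group are positive.

Each $u_j$ satisfies $X\le a\le b\le X'$. In the first case it follows that $a'=b<Y$ and $b'=a+b>Y'$ at $u_j$. In the second case,
\[
a'=b-a\le X'-X<2Y-Y'<Y\qquad\text{and}\qquad b'=a>Y'.
\]
So $u_j$ is an allowed position for the apex of $H_j$, and the faces in the third group are positive.

Extend the placement linearly over each face. The resulting map sends the outer cycle homeomorphically onto the boundary of a convex quadrilateral. Since all faces are positive, the map is open on the interior of the disk. By counting degrees, a generic point has one preimage if it is inside the quadrilateral and none if it is outside. Hence the map is an embedding.
\end{proof}

\section{Drawing one annulus}\label{sec:annulus}

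In this section and the next we fix a plane graph $G$. A \textbf{disk} will mean a closed topological disk whose boundary avoids the vertices of $G$ and meets the edges in finitely many transversal crossings. These crossings are the \textit{ends} of the disk. We write $b(D)$ for one plus the number of ends of $D$. The \textit{weight} of a subset of the plane is the number of vertices of $G$ in it.

\begin{definition}
Given integers $0<r_i\le s_i$ for $i=1,2,3$, the \textbf{pinwheel} with \textit{inner radii} $r_i$ and \textit{outer radii} $s_i$ is
\[
\Pi=\bigcup_{i=1}^3\conv(0,\;r_ie_i,\;s_{i+1}e_{i+1}).
\]
The segment of $\partial\Pi$ from $r_ie_i$ to $s_ie_i$ is \textit{step $i$}. A \textbf{pinwheel drawing} of a disk $D$ is the image of $G\cap D$ under an orientation-preserving homeomorphism from $D$ onto a pinwheel, such that vertices go to lattice points, edges go to polygonal lines with lattice corners, and ends go to lattice points on the steps. The \textit{radius} of the drawing is $\max_i s_i$.
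\end{definition}

A pinwheel drawing of radius $N$ lies in $T_N$. Going counterclockwise around $\partial\Pi$, we traverse steps $1$, $2$ and $3$ in turn, each from its outer endpoint to its inner endpoint. When we glue a drawing of $D$ to a drawing of an annulus around $D$, it suffices to match the ends, since any two orientation-preserving parametrizations of a circle which agree on the ends are isotopic relative to them.

Our first lemma moves the ends to any desired places.

\begin{lemma}\label{lem:turn}
Suppose that $D$ has a pinwheel drawing with outer radii $s_i$. Let $\Pi'$ be a pinwheel with inner radii $r_i'\ge s_i+7b(D)$. Assign to the ends of $D$ distinct lattice points on the steps of $\Pi'$, respecting their cyclic order. Then $D$ has a pinwheel drawing in $\Pi'$ with its ends at these points and with at most $8b(D)$ additional bends.
\end{lemma}

\begin{proof}
Let $h=b(D)-1$. A \textit{move} takes the innermost end on some step $i$, say at $te_i$, and prolongs it by a straight segment to $(s_{i+1}+1)e_{i+1}$. This segment meets the current pinwheel only at its starting point. We obtain a new pinwheel drawing by replacing $r_i$, $s_i$ and $s_{i+1}$ with $t+1$, $\max(s_i,t+1)$ and $s_{i+1}+1$. A move creates one bend and raises each outer radius by at most one.

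With at most $2h$ moves we gather all ends on step $3$. Three further moves carry the innermost end once around and make it the outermost, so at most $3h$ moves produce any cyclic shift of this row. With at most $2h$ more moves we send an inner part of the row to step $1$, and an inner part of that part to step $2$. Thus $7h$ moves suffice to arrange that, for each $i$, the ends destined for step $i+1$ of $\Pi'$ lie on step $i$, in their final radial order.

The current outer radii are smaller than the $r_i'$. Join every end to its destination by a straight segment. Segments in the same sector do not cross, because the radial orders of their endpoints agree. This gives the required drawing.
\end{proof}

\begin{proposition}\label{prop:annulus}
Let $D'$ be a disk in the interior of a disk $D$. Let $w$ be the weight of $D\setminus D'$, and let $b=b(D)+b(D')$. There is a triple of positive integers with sum at most $w+Cb$ such that each of its three cyclic shifts $(\ell_1,\ell_2,\ell_3)$ has the following property.

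Suppose that $D'$ has a pinwheel drawing whose outer radii are at most the integers $s_1,s_2,s_3$. Suppose also that the intervals $[s_i,s_i+\ell_i]$ are disjoint and lie in a common interval of the form $[\rho,2\rho)$. Then $D$ has a pinwheel drawing with outer radii $s_i+\ell_i$ and with at most $Cb$ additional bends.
\end{proposition}

\begin{proof}
We first cut the annulus into three bands. Make the ends of $D$ and $D'$ into vertices, add three more vertices on each of the two boundary circles, and regard these circles as cycles. Subdivide once every piece of an edge which joins two ends. The part of $G$ in the annulus, together with the two cycles, is now a simple plane graph. Add a vertex $z'$ in $D'$ joined to all vertices of $\partial D'$, and a vertex $z$ outside $D$ joined to all vertices of $\partial D$. Then add edges until we have a simple triangulation of the sphere. The faces at $z$ and $z'$ were already triangles, so the new edges lie in the annulus.

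The triangulation is $3$-connected. By Menger's theorem it has three internally disjoint paths from $z'$ to $z$, and by taking shortcuts we may assume that each is induced. Delete $z'$ and $z$. We are left with disjoint induced paths $P_1,P_2,P_3$ from $\partial D'$ to $\partial D$, which meet the two circles only in their endpoints. Number them counterclockwise, and let $S_i$ be the triangulated disk between $P_i$ and $P_{i+1}$.

Let $v_0,\dots,v_{k+1}$ be the arc of $\partial D'$ on $S_i$, with $v_0\in P_i$ and $v_{k+1}\in P_{i+1}$. Set $t_0=v_0$. Attach to $S_i$ new vertices $t_1,\dots,t_k$ and the triangles
\[
t_{j-1}v_jt_j\quad\text{and}\quad t_jv_jv_{j+1},\qquad 1\le j\le k.
\]
This prolongs $P_i$ inward by the row $t_1,\dots,t_k$, and the prolonged path is still induced. The arc has been replaced by this row and the single edge $t_kv_{k+1}$. Whenever $v_j$ is an end, with $1\le j\le k$, we move that end to $t_j$ along the edge $v_jt_j$. Treat the arc of $\partial D$ on $S_i$ in the same way, but with the roles of the two paths exchanged, so that $P_{i+1}$ is prolonged outward. Now $S_i$ is a band.

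Let $\overline P_i$ be $P_i$ with both of its prolongations. Give each edge of $\overline P_i$ a length equal to one plus the sum of the numbers $\omega(e)$ which Theorem~\ref{thm:sector} assigns to it in the one or two bands containing it. Let $\ell_i$ be $7b$ plus the total length of $\overline P_i$. Each vertex of the construction lies on one of the paths or is interior to one band, and we have added at most $Cb$ vertices. Hence $\ell_1+\ell_2+\ell_3\le w+Cb$. The three cyclic shifts correspond to the three counterclockwise numberings of the paths.

Place $\overline P_i$ on ray $i$ with these lengths, from radius $s_i+7b$ to radius $s_i+\ell_i$. Our hypothesis on the intervals implies \eqref{eq:ratio} for each band. We may therefore draw $S_i$ by Theorem~\ref{thm:sector} in the basis $(e_i,e_{i+1})$. The three bands fill the region between two pinwheels. The ends of $D'$ lie on the steps of the inner one, and the ends of $D$ lie on the steps of the outer one. Erase all auxiliary edges, and fill the inner pinwheel using Lemma~\ref{lem:turn}. Apart from the bends created by that lemma, the only new bends are at added vertices.
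\end{proof}

\section{Multiple annuli and a balancing argument}\label{sec:multiple}

Proposition~\ref{prop:annulus} controls the sum of the three outer radii. In Section~\ref{subsec:chain} we use the choice of cyclic shift to control their maximum. Sections~\ref{subsec:join} and~\ref{subsec:assembly} extend the bound from chains of disks to trees of disks.

\subsection{A chain of annuli}\label{subsec:chain}

\begin{lemma}\label{lem:chain}
Let $D_0,\dots,D_k$ be disks, each in the interior of the next, and let $B=\sum_jb(D_j)$. Suppose that $D_k\setminus D_0$ has weight $w$ and that each $D_j\setminus D_{j-1}$ has weight at most $m$. If $D_0$ has a pinwheel drawing of radius $N$, then $D_k$ has one of radius at most
\[
N+\frac w3+C(m+B),
\]
with at most $CB$ additional bends.
\end{lemma}

\begin{proof}
Let $\ell^{(j)}$ be the triple given by Proposition~\ref{prop:annulus} for the $j$th annulus, let $\sigma_j$ be the sum of its entries, and let $\sigma=\max_j\sigma_j$. Then $\sum_j\sigma_j\le w+CB$ and $\sigma\le m+CB$.

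Project the triples orthogonally onto the plane $x_1+x_2+x_3=0$. Each projection has norm at most $\sigma$, and a cyclic shift acts on this plane as a rotation by $2\pi/3$. If $x$ and $y$ lie in the plane, then one of the three rotations $y'$ of $y$ makes an angle of at most $\pi/3$ with $-x$. For that rotation,
\[
|x+y'|^2\le|x|^2-|x||y|+|y|^2\le\max(|x|,|y|)^2.
\]
We can therefore choose the shifts one at a time so that every partial sum has a projection of norm at most $\sigma$. With these choices, each entry of $\ell^{(1)}+\dots+\ell^{(j)}$ is within $\sigma$ of $u_j=(\sigma_1+\dots+\sigma_j)/3$.

Start from $(s_1,s_2,s_3)=(N+16\sigma,\,N+20\sigma,\,N+24\sigma)$ and add the annuli in order. When we add the $j$th annulus, the three intervals in Proposition~\ref{prop:annulus} are contained in the translates by $N+u_{j-1}$ of
\[
[15\sigma,18\sigma],\qquad[19\sigma,22\sigma],\qquad[23\sigma,26\sigma].
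\]
So its hypothesis holds with $\rho=N+u_{j-1}+15\sigma$. The final radius is at most $N+u_k+25\sigma$.
\end{proof}

\subsection{Joining two drawings}\label{subsec:join}

A \textit{chord} of a disk $D$ is an arc which cuts $D$ into two disks in the sense of Section~\ref{sec:annulus}.

\begin{lemma}\label{lem:join}
Suppose that a chord cuts $D$ into disks $D_1$ and $D_2$ which have pinwheel drawings of radii $N_1$ and $N_2$. Let $b=b(D_1)+b(D_2)$. Then $D$ has a pinwheel drawing of radius at most $N_1+N_2+Cb$, with at most $Cb$ bends in addition to those of the two drawings.
\end{lemma}

\begin{proof}
Shrink $D_1$ and $D_2$ slightly, and connect them across the chord by a thin strip which avoids $G$. This gives a disk $D'$ in the interior of $D$ such that $D\setminus D'$ has weight zero. Around $\partial D'$ we see first the ends of $D_1$ and then those of $D_2$.

For $i=1,2$, let $M_i=N_i+7b$. Let $\Pi_i$ be the pinwheel all of whose radii equal $M_i$, except that $s_i=M_i+b$. By Lemma~\ref{lem:turn}, we can draw $D_i$ in $\Pi_i$ with all its ends on step $i$, in the order in which they occur on $\partial D'$. Let $M=M_1+M_2+b+1$. Let $\Pi$ be the pinwheel all of whose radii equal $M$, except that $s_1=s_2=M+b$.

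Translate $\Pi_i$ by $(M-M_i)e_i$. The pinwheel $\Pi_i$ is the union of $T_{M_i}$ and $\conv(0,M_ie_{i-1},(M_i+b)e_i)$. After the translation, the first set lies in $T_M$ and the second lies in $\conv(0,Me_{i-1},(M+b)e_i)$. So the translate lies in $\Pi$, and its step $i$ is step $i$ of $\Pi$. Since $\Pi_i\subset T_{M_i+b}$, we have $x-y\ge M-2M_1-b$ on the first translate and $x-y\le 2M_2+b-M$ on the second. Hence the two translates are disjoint.

We have obtained a pinwheel drawing of $D'$ of radius $M+b$. Now apply Lemma~\ref{lem:chain} to $D'$ and $D$.
\end{proof}

\subsection{From a dissection to a drawing}\label{subsec:assembly}

\begin{definition}
A \textbf{dissection} of $G$ is a finite rooted tree of disks with the following properties.
\begin{enumerate}
\item The root contains $G$.
\item Each disk which is not a leaf has either one child, lying in its interior, or two children, obtained by cutting it along a chord.
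\end{enumerate}
The \textit{pieces} of the dissection are its leaves and the annuli between a disk and its only child.
\end{definition}

\begin{proposition}\label{prop:assembly}
Suppose that $G$ has $n$ vertices and admits a dissection with $k$ leaves, with all pieces of weight at most $m$, and with $\sum_Db(D)=B$. Then $G$ has a grid drawing with side at most $2n/3+C(km+B)$ and with at most $CB$ bends.
\end{proposition}

\begin{proof}
Give every leaf a child which is disjoint from $G$. This child has an empty pinwheel drawing of radius $1$. The tree splits at the disks with two children into $2k-1$ chains. Work upward, using Lemma~\ref{lem:chain} along each chain and Lemma~\ref{lem:join} at each disk with two children. Every vertex lies in exactly one piece, so the root gets a pinwheel drawing of radius at most $n/3+C(km+B)$ with at most $CB$ bends. The side is at most twice the radius.
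\end{proof}

\section{Dissecting a plane graph}\label{sec:dissection}

In Sections~\ref{subsec:scales} and~\ref{subsec:recursion} we prove the following proposition. In Section~\ref{subsec:end} we deduce our main theorems.

\begin{proposition}\label{prop:dissection}
For every $\eps>0$ there is an $\eta>0$ such that every plane graph with $n\ge1/\eta$ vertices and maximum degree at most $\eta n$ has a dissection with $km\le\eps n$ and $B\le\eps n$, in the notation of Proposition~\ref{prop:assembly}.
\end{proposition}

Recursive bisection would give $km$ of order $n$. We need pieces which are much smaller than the scale at which the tree stops branching. To obtain them, we find a range of scales in which few vertices are responsible for the nesting, and we allow ourselves to cross all edges at those scales.

The \textit{filling} $\widehat H$ of a connected subgraph $H$ of $G$ is the union of $H$ and its bounded faces. The fillings of two disjoint connected subgraphs are either disjoint or nested. A system of \textit{islands} in a disk $D$ is a family of disjoint fillings which lie in $D$ and cover its vertices. Removing the islands from $G\cap D$ leaves a collection of \textit{loose arcs}. If there are $\beta$ loose arcs, then $b(D)\le2\beta+1$.

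\begin{lemma}\label{lem:chord}
For any division of the islands of a disk into two classes, there is a chord which avoids the islands, separates the two classes, and crosses each loose arc at most $10$ times.
\end{lemma}

We prove Lemma~\ref{lem:chord} in Appendix~\ref{sec:chord}. Cutting along such a chord multiplies the number of loose arcs by at most $11$.

\subsection{A separation of scales}\label{subsec:scales}

We use integers $L\ge4$ and $J\ge1$ and real numbers $0<\eta\le\delta\le L^{-J}$. They will be fixed at the end, in the order $L,J,\delta,\eta$. We write $c(\cdot)$ for a quantity depending only on its arguments.

The edge separator theorem \cite{DDSV} states that a planar graph with $n\ge2$ vertices and maximum degree at most $\Delta$ has a set of at most $C\sqrt{\Delta n}$ edges whose removal leaves components with at most $2n/3$ vertices. Apply it repeatedly to all components with more than $\delta n$ vertices. After at most $c(\delta)$ applications we have a set $F_0$ of at most $c(\delta)\sqrt\eta\,n$ edges such that every component of $G-F_0$ has at most $\delta n$ vertices.

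For such a component $H$, let $s(H)$ be the weight of $\widehat H$. The intervals $(nL^{-j},nL^{1-j}]$ for $1\le j\le J$ are disjoint. Hence one of them, which we denote by $(\mu,\theta]$, has the property that the components with $s(H)\in(\mu,\theta]$ have at most $n/J$ vertices in total. Note that
\[
1\le\delta n\le\mu,\qquad \theta=L\mu\le n,\qquad n/\mu\le L^J.
\]
Call $H$, and its filling, \textit{small} if $s(H)\le\mu$, \textit{medium} if $\mu<s(H)\le\theta$, and \textit{large} if $s(H)>\theta$.

A large component has a bounded face, since it has at most $\mu$ vertices of its own. Choose a bounded face of greatest weight and call it the \textit{main face}. Call the component \textit{branching} if its other bounded faces have total weight greater than $\mu$.

\begin{lemma}\label{lem:branching}
There are at most $L^{2J}$ branching components.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and consider the large components which have $v$ in a bounded face other than the main one. They are nested, and $s(H)$ drops by a factor of at least two from each to the next. So there are at most $1+\log_2(n/\mu)\le n/\mu$ of them. Each branching component is counted in this way for more than $\mu$ vertices. Hence there are at most $(n/\mu)^2$ branching components.
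\end{proof}

Let $F$ consist of $F_0$ and all edges of branching components. Then
\begin{equation}\label{eq:F}
|F|\le\bigl(c(\delta)\sqrt\eta+3\delta L^{2J}\bigr)n.
\end{equation}
From now on, components are those of $G-F$. The branching components have become isolated vertices, which are small, and the other components are unchanged. Thus every large component has all but at most $2\mu$ of the weight of its filling in its main face.

\subsection{Construction of the dissection}\label{subsec:recursion}

Call a disk \textit{principal} if its boundary crosses only edges of $F$. Each component lies entirely inside or entirely outside such a disk. We take as its islands the maximal fillings of the components inside it.

We first describe how to \textit{slice} a principal disk $D$ which has at most one large island, and whose other islands have total weight at most $3\theta$. Suppose that $D$ has $\beta$ loose arcs and that the medium components in those other islands have $f(D)$ vertices in total. Replace each of these medium components by its isolated vertices, and take maximal fillings again. This gives a finer system of islands with at most
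\[
\beta+|F|+3f(D)
\]
loose arcs. Apart from the large island, all the new islands have weight at most $\mu$. Group them into at most $3L+1$ classes, each of weight at most $2\mu$. Remove the classes one at a time: cut off a class by Lemma~\ref{lem:chord}, and shrink the remaining disk slightly.

This produces a chain of disks whose annuli have weight at most $2\mu$. The sum of $b$ over the chain is at most
\begin{equation}\label{eq:slice}
c(L)\bigl(1+\beta+|F|+f(D)\bigr).
\end{equation}
If there is no large island, the last disk has weight zero, and we make it a leaf. Otherwise we give it one child, a thin disk neighborhood of the large island. This child is principal and has at most $2|F|$ loose arcs. In particular, the edges of medium components crossed during the slicing do not affect any later disk.

\begin{proof}[Proof of Proposition~\ref{prop:dissection}]
Start with a disk containing $G$, and process each principal disk $D$ so obtained by the first of the following rules that applies.
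\begin{enumerate}
\item If the islands can be divided into two classes, each of weight at least $\theta$, separate the classes by Lemma~\ref{lem:chord}. Process both children.
\item If there is no large island, slice $D$ and stop. This is allowed because $D$ has weight less than $3\theta$. Otherwise we could choose a class of weight in $[\theta,2\theta)$ greedily, and rule (1) would apply.
\item In the remaining cases there is exactly one large island, and the other islands have total weight less than $\theta$. If that total is at least $\mu$, slice $D$, and process the resulting neighborhood of the large island.
\item Otherwise, pass to a disk just inside the main face of the large island, containing all components which lie in that face. This disk is principal and has at most $|F|$ loose arcs, and we have lost weight less than $3\mu$. Repeat this passage as long as rule (4) applies and the total loss is less than $\mu$. Make the last disk reached the only child of $D$, and process it.
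\end{enumerate}
Each passage in rule (4) loses at least one vertex, so the repetition ends, with total loss less than $4\mu$. Hence every piece has weight at most $m=4\mu$.

If the tree branches, associate with each leaf the class in which it lay at the last application of rule (1) above it. These classes are disjoint and have weight at least $\theta$. Whether or not the tree branches, we get $k\le n/\theta$, and so
\begin{equation}\label{eq:km}
km\le4n/L.
\end{equation}

Along a branch of the tree, rules (1) and (3) lower the weight by at least $\mu$. Rule (4) either does so or is followed by a different rule. So a branch contains at most $2L^J+2$ applications of the rules. It follows that at most $c(L,J)$ principal disks are processed, and that each has at most $c(L,J)|F|$ loose arcs. Different slicings remove disjoint sets of vertices, so $\sum_Df(D)\le n/J$. By \eqref{eq:slice},
\begin{equation}\label{eq:B}
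B\le c(L,J)\,(1+|F|)+c(L)\,\frac nJ.
\end{equation}

Choose $L\ge4/\eps$, so that $km\le\eps n$ by \eqref{eq:km}. Next choose $J$ so that the second term in \eqref{eq:B} is at most $\eps n/2$. By \eqref{eq:F} and the inequality $1\le\eta n$, we can then choose $\delta$, and finally $\eta$, so that the first term is at most $\eps n/2$.
\end{proof}

\subsection{From sublinear to arbitrary degree}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the constant in Proposition~\ref{prop:assembly}. Apply Proposition~\ref{prop:dissection} with $\eps/(2C)$ in place of $\eps$, and then apply Proposition~\ref{prop:assembly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\eta$ be given by Theorem~\ref{thm:main} for $\eps/2$, and let $d=\lfloor\eta n\rfloor-2$. For large $n$ we have $d\ge\eta n/2$. Replace each vertex $v$ of degree greater than $\eta n$ by a path of $\lceil\deg(v)/d\rceil$ vertices, each of which inherits at most $d$ consecutive edges of $v$. The result is an expansion of maximum degree at most $\eta n$. Since the degrees of $G$ sum to less than $6n$, it has at most $12/\eta$ additional vertices. Theorem~\ref{thm:main}, applied to this expansion, gives the required drawing once $n$ is large enough.
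\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:chord}}\label{sec:chord}

Each island has arbitrarily thin disk neighborhoods, so we may treat the islands as points. Draw a circle $\Sigma$ just inside $\partial D$ which surrounds all the islands and crosses each loose arc once near each of its endpoints on $\partial D$. The circle $\Sigma$ and the parts of the loose arcs inside it form a plane multigraph. Its vertices are the islands, the crossing points on $\Sigma$, and one further point $o$ of $\Sigma$. Add auxiliary edges inside $\Sigma$ to make this multigraph connected, and choose a spanning tree.

Let $\Lambda$ be the boundary of a thin neighborhood of the tree. It is a simple closed curve which passes next to every island. It crosses a loose arc at most once near each endpoint on an island, and at most twice near each crossing with $\Sigma$. So it crosses each loose arc at most four times.

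Delete a short piece of $\Lambda$ near $o$ and outside $\Sigma$. Join one of the two free ends to $\partial D$ without crossing a loose arc. Then connect each island of the first class to the resulting curve by a short segment which crosses no loose arc. We obtain a tree which meets $\partial D$ in one point, contains the islands of the first class, and avoids the others.

A thin neighborhood of this tree is cut off from the rest of $D$ by a chord, and this chord separates the two classes. It crosses a loose arc twice for each crossing of that arc with $\Lambda$, and once near each endpoint of the arc on an island of the first class. This gives at most $10$ crossings. \qed

\end{document}
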